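# A short proof of di Dio's theorem on the number of Gaussians needed to match moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of di Dio says that there is an open set of moment functionals on $\mathbb R[x_1,\dots,x_n]_{\le 2d}$, each of which is a sum of $\binom{n+2d}{n}-n\binom{n+d}{n}+\binom n2$ Gaussians but of no fewer. We prove this from scratch, using a triangular matrix, an inequality for a single Gaussian, and the fact that submersions are open maps. The same inequality handles di Dio's general families of mixtures.

## 1. Introduction

Fix $n,d\ge1$ and put

$$
\mathcal P=\mathbb R[x_1,\dots,x_n]_{\le 2d},\qquad m=\dim\mathcal P=\binom{n+2d}{n},\qquad N=m-n\binom{n+d}{n}+\binom n2 .
$$

We identify a measure $\mu$ with the functional $f\mapsto\mu(f)=\int f\,d\mu$ in the dual space $\mathcal P^*$, on which we fix a norm. Thus $\delta_x$ is evaluation at $x$. A *Gaussian* is a normal distribution on $\mathbb R^n$ with arbitrary mean and positive definite covariance. For $L\in\mathcal P^*$, let $r(L)$ be the least $k$ such that

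$$L=c_1\gamma_1+\dots+c_k\gamma_k$$

with $c_j>0$ and Gaussians $\gamma_j$. If there is no such $k$, put $r(L)=\infty$.

**Theorem 1** (di Dio [1, Corollary 6.26]). *There is a nonempty open set $U\subset\mathcal P^*$ such that $r(L)=N$ for every $L\in U$.*

Since $U$ is open and consists of moment functionals, it lies in the interior of the moment cone.

### Previous work

For point masses in place of Gaussians, di Dio and Schmüdgen [4] obtained lower bounds from zeros of nonnegative polynomials. Riener and Schweighofer [6] used a planar grid. Di Dio and Kummer [3] obtained the bound $N$ from the $n$-dimensional grid, computing its Hilbert function by means of regular sequences. For Gaussians, di Dio [2] proved the upper bound $m-1$ and the parameter-counting lower bound $2m/((n+1)(n+2))$.

The only proof of Theorem 1 that I know is the one in [1]. It deduces the result from a theorem on general mixtures [1, Theorem 6.22], and it uses:

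- the results of [3] and [4] just mentioned;
- the equality of the interiors of the mixture cone and the moment cone [2], which rests on Richter's theorem;
- a "highest order" property of the grid polynomial, stated there without proof;
- repeated extraction of subsequences from a sequence of shortest mixture representations;
- Sard's theorem, for the open set.

As written, that argument arrives at $r\ge N$ and does not construct representations with $N$ components.

### What is new

The number $N$, the grid, and the idea of working near a measure on the grid come from [1, 3, 6]. The contribution here is the proof in Section 2, which needs none of the five ingredients above.

1. One inequality, for one Gaussian at a time, replaces the analysis of sequences of mixtures. Summing it gives the lower bound on a whole open set, even if singular covariances are allowed.
2. One triangular matrix replaces the Hilbert function computation. It also gives the matching upper bound on an open set.

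Section 2 is the entire proof of Theorem 1. The other sections treat the accompanying statements of [1]. Section 3 gives the asymptotic corollary and the bound $m-1$, and Section 4 treats general mixtures. Some of these accompanying statements need an extra hypothesis, and Section 5 shows that they are false as printed. Theorem 1 itself holds exactly as stated in [1].

## 2. Proof of Theorem 1

For $\alpha\in\mathbb N_0^n$ write $|\alpha|=\alpha_1+\dots+\alpha_n$. Let

$$
G=\{0,\dots,d-1\}^n,\qquad S=\{s\in G:|s|\le 2d\},\qquad p(x)=\sum_{i=1}^n\prod_{j=0}^{d-1}(x_i-j)^2 .
$$

The polynomial $p\in\mathcal P$ is nonnegative and its zero set is $G$.

Among the $m$ multi-indices with $|\alpha|\le2d$, exactly $\binom{n+d}{n}$ have a given coordinate $\ge d$. Exactly one has two given coordinates $\ge d$, and none has three. Inclusion–exclusion gives $\#S=N$.

The first lemma is an instance of classical Newton–Hermite interpolation on lower sets (see [7]).

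**Lemma 2.** *The evaluations $\delta_s$, $s\in S$, are linearly independent. The functionals $f\mapsto\partial^\kappa f(s)$ with $s\in S$ and $|\kappa|\le2$ span $\mathcal P^*$.*

*Proof.* For $|\alpha|\le2d$, divide each coordinate by $d$ to write $\alpha=d\kappa+s$ with $s\in G$. Then $s\in S$ and $|\kappa|\le2$. Define $\lambda_\alpha\in\mathcal P^*$ and $w_\alpha\in\mathcal P$ by

$$
\lambda_\alpha(f)=\partial^\kappa f(s),\qquad w_\alpha(x)=\prod_{i=1}^n\ \prod_{0\le j<\alpha_i}\bigl(x_i-(j\bmod d)\bigr).
$$

The $i$-th factor of $w_\beta$ vanishes at $x_i=s_i$ to order exactly $\kappa_i$ if $\beta_i=\alpha_i$, and to higher order if $\beta_i>\alpha_i$. Hence $\lambda_\alpha(w_\alpha)\ne0$, while $\lambda_\alpha(w_\beta)=0$ unless $\beta\le\alpha$ coordinatewise.

With the indices ordered by degree, the $m\times m$ matrix $(\lambda_\alpha(w_\beta))$ is therefore triangular with nonzero diagonal. So the $\lambda_\alpha$ form a basis of $\mathcal P^*$. This basis includes $\lambda_s=\delta_s$ for every $s\in S$. ∎

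The second lemma bounds the cost of rounding a Gaussian to a grid point. The shape of the bound is borrowed from the usual proof of Korovkin's theorem [8].

**Lemma 3.** *For every $\varepsilon>0$ there is $C>0$ such that every Gaussian $\gamma$, possibly with singular covariance, satisfies*

$$
\min_{g\in G}\|\gamma-\delta_g\|\le\varepsilon+C\,\gamma(p). \tag{1}
$$

*Proof.* Write $\gamma$ as the law of $b+AY$, where $Y$ is a standard normal vector and $\theta=(b,A)\in\mathbb R^n\times\mathbb R^{n\times n}$. Let $D(\theta)$ be the left side of (1), and let $F(\theta)=\gamma(p)\ge0$. It suffices to bound $D/F$ on the set $\{D\ge\varepsilon\}$.

For $f\in\mathcal P$, the moment $\mathbb E f(b+AY)$ is a polynomial in $\theta$ of degree at most $2d$. So $D$ is continuous and is $O(\|\theta\|^{2d})$ at infinity. The degree-$2d$ part of $F$ is $\sum_i\mathbb E\,(b+AY)_i^{2d}$, which is positive for $\theta\ne0$. Hence $D/F$ is bounded outside some closed ball $B$.

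If $F(\theta)=0$, then $b+AY$ lies in the finite set $G$ almost surely. This forces $A=0$ and $b\in G$, so $D(\theta)=0$. Thus $F>0$ on the compact set $B\cap\{D\ge\varepsilon\}$, and $D/F$ is bounded there too. ∎

**Step 1: an open set on which $r\ge N$.** Let $W$ be the union of the finitely many subspaces spanned by fewer than $N$ of the evaluations $\delta_g$, $g\in G$. By Lemma 2, the positive combinations of the $\delta_s$, $s\in S$, form a nonempty open subset of an $N$-dimensional space. So $W$ cannot contain them all, and we may fix

$$L_0=\sum_{s\in S}c_s^0\,\delta_s\notin W,\qquad c_s^0>0 .$$

Since $W$ is closed, there is $\varepsilon>0$ with $\varepsilon L_0(1)<\operatorname{dist}(L_0,W)$. Take $C$ from Lemma 3 and put

$$V=\{L\in\mathcal P^*:\ \operatorname{dist}(L,W)>\varepsilon L(1)+C\,L(p)\}.$$

This set is open. It contains $L_0$, because $L_0(p)=0$.

Suppose $L=\sum_{j=1}^kc_j\gamma_j$ is a Gaussian mixture with $k<N$. Round each $\gamma_j$ to a $\delta_{g_j}$ attaining the minimum in (1). Then $\sum_jc_j\delta_{g_j}\in W$, so

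$$
\operatorname{dist}(L,W)\le\sum_jc_j\|\gamma_j-\delta_{g_j}\|\le\varepsilon L(1)+C\,L(p).
$$

Thus $L\notin V$. In other words, $r\ge N$ on $V$.

**Step 2: an open subset on which $r\le N$.** The Gaussian with mean $b$ and covariance $\Sigma$ acts on polynomials by

$$
\gamma_{b,\Sigma}(f)=\Bigl(\exp\Bigl(\tfrac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j\Bigr)f\Bigr)(b). \tag{2}
$$

Indeed, for $f=e^{t\cdot x}$ both sides equal $e^{t\cdot b+t^T\Sigma t/2}$, and one compares coefficients in $t$. On $\mathcal P$ the series in (2) is finite. So (2) defines $\gamma_{b,\Sigma}\in\mathcal P^*$ for every symmetric matrix $\Sigma$, and

$$\Phi\bigl((c_s,b_s,\Sigma_s)_{s\in S}\bigr)=\sum_{s\in S}c_s\,\gamma_{b_s,\Sigma_s}$$

is a polynomial map on a real vector space.

At the point $(c_s^0,s,0)_{s\in S}$ the value of $\Phi$ is $L_0\in V$. By (2), its partial derivatives there with respect to $c_s$, the entries of $b_s$, and the entries of $\Sigma_s$ are nonzero multiples of

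$$f\mapsto f(s),\qquad f\mapsto\partial_if(s),\qquad f\mapsto\partial_i\partial_jf(s).$$

These span $\mathcal P^*$ by Lemma 2. So this point has an open neighbourhood on which $\Phi$ is a submersion, $\Phi$ takes values in $V$, and all $c_s$ are positive.

Let $O$ be the part of this neighbourhood where all $\Sigma_s$ are positive definite. It is open, and it contains $(c_s^0,s,tI)_{s\in S}$ for small $t>0$. Submersions are open maps, so $U=\Phi(O)$ is a nonempty open subset of $V$. Every $L\in U$ is a mixture of $N$ Gaussians, and by Step 1 of no fewer. This proves Theorem 1. ∎

## 3. Asymptotics and the upper bound

**Corollary 4** (cf. [1, Corollary 6.27]). *Let $d\ge2$ and $0<\varepsilon<1$. For all large $n$ there is $L\in\mathcal P^*$ with $r(L)=\lceil(1-\varepsilon)m\rceil$.*

*Proof.* As $n\to\infty$, we have $m-N=O(n^{d+1})$ and $m\sim n^{2d}/(2d)!$. So $k=\lceil(1-\varepsilon)m\rceil\le N$ for large $n$. Take a shortest representation with $N$ terms, and let $L$ be the sum of $k$ of them. A shorter representation of $L$ would shorten the original one, so $r(L)=k$. ∎

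The upper bound is quoted in [1] from [2]. For completeness, here is the standard connectedness argument, which goes back to Fenchel and Bunt (compare [4, Theorem 13]).

**Proposition 5.** *If $r(L)<\infty$, then $r(L)\le m-1$.*

*Proof.* Take a shortest representation $L=\sum_{j=1}^k\nu_j$ with $\nu_j=c_j\gamma_j$. The $\nu_j$ are linearly independent, since otherwise subtracting a suitable multiple of a linear relation would remove a term. So $k\le m$.

Suppose $k=m$. Join $\gamma_1$ to $\gamma_2$ by a continuous path of Gaussians, and write this path as $\gamma(t)=\sum_ju_j(t)\nu_j$. Evaluating at the polynomial $1$ shows that $u(t)=\max_ju_j(t)>0$. The maximum is attained only at $j=1$ at the start of the path, and only at $j=2$ at its end. By connectedness it is attained at two indices for some $t$. For this $t$,

$$L=\frac{\gamma(t)}{u(t)}+\sum_{j=1}^m\Bigl(1-\frac{u_j(t)}{u(t)}\Bigr)\nu_j$$

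has nonnegative coefficients and at most $m-1$ nonzero terms, a contradiction. ∎

## 4. General mixtures

We now take the setting of [1, Theorem 6.22]. Let $\mathcal A$ be a finite-dimensional space of measurable functions on $\mathcal X$ that contains a function $e\ge1$. Let $\mathcal M\subset\mathcal A^*$ be the cone of moment functionals.

The *components* are probability measures $\delta_{\sigma,\xi}$, $\xi\in\mathcal X$, for which all functions in $\mathcal A$ are integrable, and such that $\delta_{\sigma,\xi}\to\delta_\xi$ in $\mathcal A^*$ as $\sigma\to\sigma_0$. Define $r$ using these components in place of Gaussians.

A nonnegative $a\in\mathcal A$ is *of highest order* if the following holds. Whenever numbers $c_i\ge0$ and components $\gamma_i$ satisfy $c_i\gamma_i(a)\to0$, there is a subsequence along which either

- (i) $\gamma_i\to\delta_\xi$ in $\mathcal A^*$ for some zero $\xi$ of $a$, or
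- (ii) $c_i\gamma_i\to0$ in $\mathcal A^*$.

In [1], alternative (i) is written as convergence of the parameters to $(\sigma_0,\xi)$. The proof there uses it as convergence of the moments, which is the form stated here.

**Theorem 6.** *Let $a$ be of highest order with finite nonempty zero set $G$, and let $K=\dim\operatorname{span}\{\delta_g:g\in G\}$. There is an open set $V\subset\mathcal A^*$ with the following properties.*

1. *We have $r\ge K$ on $V$, and $V$ contains mixtures in the interior of $\mathcal M$.*
2. *Some $L\in V$ has $r(L)=K$. If the components lie in the interior of $\mathcal M$, then so does $L$.*

*Proof.* We first show that (1) holds for all components, with $a$ in place of $p$. If it fails for some $\varepsilon>0$, there are components $\gamma_i$ with

$$D_i:=\min_{g\in G}\|\gamma_i-\delta_g\|>\varepsilon+i\,\gamma_i(a).$$

Put $c_i=1/D_i$, so that $c_i\gamma_i(a)<1/i$. Alternative (i) contradicts $D_i>\varepsilon$. Under (ii) we have $c_i\le c_i\gamma_i(e)\to0$. Then, for any $g\in G$,

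$$1=c_iD_i\le\|c_i\gamma_i\|+c_i\|\delta_g\|\to0,$$

which is also a contradiction.

Choose $S\subset G$ so that the $\delta_s$, $s\in S$, are $K$ linearly independent functionals. Repeat Step 1 with $K,a,e$ in place of $N,p,1$, using $\sum_jc_j\le L(e)$. This gives an open neighbourhood $V$ of some $L_0=\sum_sc_s^0\delta_s$, with $c_s^0>0$, on which $r\ge K$.

For $\sigma$ near $\sigma_0$, the mixture $L=\sum_sc_s^0\delta_{\sigma,s}$ lies in $V$, so $r(L)=K$. A positive combination of interior points of a convex cone is interior. This proves part 2.

Finally, the point evaluations span $\mathcal A^*$ and are limits of components, so the components span $\mathcal A^*$ too. Let $M$ be the sum of a basis consisting of components. Then $M$ is interior to $\mathcal M$. For small $t>0$, the mixture $L+tM$ is interior to $\mathcal M$ and lies in $V$. ∎

The condition in part 2 holds whenever $\mathcal A$ consists of polynomials and the components have densities, as in the Gaussian and log-normal cases. Indeed, by the supporting hyperplane theorem, a boundary point of $\mathcal M$ annihilates a nonzero polynomial that is nonnegative on $\mathcal X$. A probability measure with a density cannot do so.

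## 5. Why the qualifications are needed

**The case $d=1$.** Corollary 6.27 of [1] is stated for all $d\ge1$. For $d=1$, a nonzero Gaussian mixture agrees on $\mathcal P$ with a multiple of the Gaussian having the same mean and covariance. So $r=1$ while $m\ge3$, and Corollary 4 needs $d\ge2$.

**Equality for general mixtures.** Theorem 6.22 of [1] asserts that $r=K$ at some interior point of $\mathcal M$, with no further condition on the components. For sufficiently smooth $\mathcal A$, it also asserts that $r=K$ on an open set. Both assertions fail in this generality.

Take $\mathcal A=\mathbb R[x]_{\le4}$ and $a=x^4$, so that $K=1$. Consider the following two families, with $\sigma>0$ and $\sigma_0=0$.

- The component $\frac12(\delta_{\xi-\sigma}+\delta_{\xi+\sigma})$ annihilates $((x-\xi)^2-\sigma^2)^2$, so it lies on the boundary of $\mathcal M$. For this family no interior point has $r=1$.
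- For Gaussians with mean $\xi$ and variance $\sigma^2$, every $L$ with $r(L)=1$ satisfies
$$L(1)^2L(x^3)-3L(1)L(x)L(x^2)+2L(x)^3=0.$$
So $r=1$ holds on no nonempty open set.

In both families $a$ is of highest order. To see this, note that $\gamma(a)\ge\xi^4+\sigma^4$ and $\|\gamma\|=O(1+\gamma(a))$, and suppose $c_i\gamma_i(a)\to0$. If $\gamma_i(a)\to0$ along a subsequence, then (i) holds, for the parameters as well as the moments. Otherwise $c_i\to0$, and (ii) holds.

Thus the open set in Theorem 1 cannot come from smoothness alone. It needs a property of the grid, which the second assertion of Lemma 2 supplies.

**The weights in Step 1.** The proof in [1] starts from $\sum_{g\in G}\delta_g$ and asserts that it needs $N$ point masses. This can fail. For $n=5$ and $d=2$ we have $N=31$. But $\sum_{g\in\{0,1\}^5}(-1)^{|g|}f(g)=0$ whenever $\deg f\le4$, so

$$\sum_{g\in G}\delta_g=2\sum_{g\in G,\ |g|\text{ even}}\delta_g$$

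needs at most $16$ point masses. Choosing $L_0\notin W$ avoids this problem. A similar avoidance of subspaces is used for point masses in [5].
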